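# Ideals of the Fourier–Stieltjes algebra for all boundary-transitive groups acting on trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a non-compact closed group of tree automorphisms acting transitively on the boundary. Heinig, de Laat and Siebenand proved that the algebras $B_{L^{p+}}(G)$ are the only nonzero weak\*-closed invariant ideals of $B(G)$, provided $G$ is vertex-transitive and has Tits' independence property. We classify these ideals without either hypothesis. They correspond to certain 1-Lipschitz functions on a metric space attached to $G$, and the $B_{L^{p+}}(G)$ exhaust them exactly when this space is a point. For the automorphism group of a non-regular biregular tree, the ideals form an explicit polygon. For $\mathrm{PGL}_2$ over a $p$-adic quaternion algebra, they form an explicit infinite-dimensional convex set. The proof determines the non-tempered unitary dual of $G$, its topology, and its tensor products up to tempered representations.

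## 1. Introduction

Throughout, $T$ is a locally finite tree with all degrees at least $3$. The group $G$ is non-compact, second countable, totally disconnected and locally compact. It acts continuously and properly on $T$, and transitively on $\partial T$. This covers all non-compact closed boundary-transitive subgroups of $\mathrm{Aut}(T)$, and all simple rank one groups over non-Archimedean local fields. The trees of degree $(d,2)$ allowed in [HLS] are subdivisions of regular trees and give no further groups.

An **ideal** of $B(G)=C^*(G)^*$ will always mean a nonzero weak\*-closed ideal invariant under left and right translations. A unitary representation is an $L^p$-representation if the coefficients of a dense subspace lie in $L^p(G)$. It is an $L^{p+}$-representation if it is an $L^r$-representation for all $r>p$. For $2\le p\le\infty$, these representations define a completion $C^*_{L^{p+}}(G)$ of $C_c(G)$, whose dual $B_{L^{p+}}(G)$ is an ideal. *Tempered* means weakly contained in the regular representation, and $\widehat G_r\subset\widehat G$ is the tempered dual.

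### 1.1. Previous results

Samei and Wiersma [SW] showed that the ideals $B_{L^{p+}}(G)$ are pairwise distinct. The result we improve is the following.

**Theorem** (Heinig–de Laat–Siebenand [HLS, Theorem B]). *Suppose that $G\le\mathrm{Aut}(T)$ is transitive on the vertices and has Tits' independence property. Then every ideal of $B(G)$ equals $B_{L^{p+}}(G)$ for a unique $p\in[2,\infty]$.*

They prove the same for $\mathrm{SL}_2(\mathbb Q_p)$ with $p$ odd. They leave open the case of two vertex orbits, remarking that further ideals seem plausible there. The analogous theorem holds for $\mathrm{SL}_2(\mathbb R)$ and $\mathrm{SL}_2(\mathbb C)$ by work of Wiersma, Dabeler and Siebenand; see [Wie, Si]. To my knowledge no further groups in our class have been treated. The recent account [Sh] lists the same cases.

Two recent papers concern the representations of general boundary-transitive groups. Houdayer and Morando [HM] proved Nebbia's conjecture that their irreducible unitary representations are admissible. Liang [Li] proved Cowling's $L^p$-integrability conjecture for them, assuming admissibility. Neither result classifies the non-tempered representations or the ideals.

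### 1.2. New results

The tree is biregular, say of degrees $q_0+1\ge q_1+1$, and $G$ has $\kappa\in\{1,2\}$ orbits of vertices. Put $q=q_0$ if $\kappa=1$, and $q=q_0q_1$ if $\kappa=2$.

Fix an end $\omega$, with stabiliser $P$. Each $\gamma\in P$ shifts a tail of any ray to $\omega$ by $\kappa h(\gamma)$ steps away from $\omega$. This defines a homomorphism $h:P\to\mathbb Z$.

Let $\Sigma$ be the set of classes of finite-dimensional irreducible unitary representations of $P$. For a finite-dimensional unitary representation $\sigma$ of $P$ and $z\in\mathbb R$, put $\sigma_z=q^{-zh}\sigma$. Let $G$ act by right translations on
$$I(\sigma,z)=\{F\text{ locally constant on }G:\ F(\gamma g)=\sigma_z(\gamma)F(g)\text{ for }\gamma\in P,\ g\in G\}.$$

**Theorem 1.** *There is a function $\ell:\Sigma\to[0,\frac12]$ with $\ell(1)=0$ and the following properties.*

*(a) For $\sigma\in\Sigma$ and $0\le z<\frac12$, the space $I(\sigma,z)$ contains the smooth part of an irreducible unitary representation if and only if $z\ge\ell(\sigma)$. This representation is unique; call it $J(\sigma,z)$.*

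*(b) The map $J$ is a homeomorphism from the disjoint union $\bigsqcup_{\sigma\in\Sigma}[\ell(\sigma),\frac12)$ onto $\widehat G\setminus\widehat G_r$.*

*(c) The representation $J(\sigma,z)\otimes J(\sigma',z')$ is tempered if $z+z'\ge\frac12$. Otherwise it is the direct sum of a tempered representation and*
$$\bigoplus_{\tau\in\Sigma}[\sigma\otimes\sigma':\tau]\;J(\tau,z+z'),$$
*where the bracket denotes multiplicity.*

We shall see that
$$d(\sigma,\tau)=\min\{\ell(\eta):\eta\in\Sigma,\ \tau\subset\sigma\otimes\eta\}$$
is a pseudometric on $\Sigma$ with $d(1,\cdot)=\ell$. Let $X_G$ be the metric space obtained from $\{\sigma:\ell(\sigma)<\frac12\}$ by identifying points at distance zero.

**Theorem 2 (main theorem).** *The ideals of $B(G)$ are in order-reversing bijection with the 1-Lipschitz functions $f$ on $X_G$ satisfying $\ell\le f\le\frac12$. The ideal attached to $f$ consists of the coefficients of the representations weakly contained in the closed set*
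$$S_f=\widehat G_r\cup\{J(\sigma,z):f(\sigma)\le z<\tfrac12\}.$$
*The ideal $B_{L^{p+}}(G)$ corresponds to $f=\max(\ell,1/p)$.*

This gives the exact range of validity of the conclusion of [HLS].

**Corollary 3.** *The following are equivalent.*

1. *Every ideal of $B(G)$ is some $B_{L^{p+}}(G)$.*
2. *The ideals are totally ordered by inclusion.*
3. *$X_G$ is a point.*
4. *Every non-tempered irreducible unitary representation is contained in some $\theta\otimes J(1,z)$, with $\theta$ a finite-dimensional unitary representation of $G$.*

*If these conditions fail, there are continuum many pairwise incomparable ideals.*

We do not give a closed formula for $\ell$ for every group. In the following cases the conclusions are explicit.

**Theorem 4.**

*(a) If $T$ is regular and $G\le\mathrm{Aut}(T)$ has Tits' independence property, then every ideal is some $B_{L^{p+}}(G)$, whether or not $G$ is vertex-transitive.*

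*(b) If $T$ is not regular, then $B(G)$ has continuum many pairwise incomparable ideals. If moreover $G\le\mathrm{Aut}(T)$ has Tits' independence property, the ideals are parametrised by the polygon*
$$\{(s,t):0\le s\le\tfrac12,\ c\le t\le\tfrac12,\ |s-t|\le c\},\qquad c=\frac{\log q_1}{\log(q_0q_1)},$$
*and $B_{L^{p+}}(G)$ is the point $(1/p,\max(c,1/p))$.*

*(c) Let $\mathbb D$ be the quaternion division algebra over a non-Archimedean local field $L$ of characteristic zero. Let $G=\mathrm{GL}_2(\mathbb D)/L^\times$, which is vertex-transitive on its Bruhat–Tits tree. The ideals are parametrised by the infinite sequences $(s,t_1,t_2,\dots)$ with*
$$0\le s\le\tfrac12,\qquad \tfrac14\le t_i\le\min(\tfrac12,s+\tfrac14).$$

Parts (a) and (b) settle the case left open in [HLS]. Parts (b) and (c) show that new ideals can appear as soon as either hypothesis of their theorem is dropped.

### 1.3. Sources of the method

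Section 3 adapts to trees the ideas behind Jacquet modules, Casselman's asymptotics and the Langlands classification for $p$-adic groups; see [Ca] for background. Willis's factorisation [Wil] replaces the Iwahori factorisation. Liang [Li] already used it, and the operator $A_W$ below, to study the decay of coefficients.

Theorem 1(c) is modelled on Pukánszky's formula for $\mathrm{SL}_2(\mathbb R)$ [Pu]. The use of tensor products to find ideals follows [Wie]. Unlike [HLS], we use no K-theory.

## 2. Preliminaries

### 2.1. Geometry

Every vertex stabiliser is transitive on $\partial T$, hence on each sphere about that vertex. The orbit of a vertex consists of the vertices whose distance from it is divisible by $\kappa$. See [BM, Lemma 3.1.1] and [HLS, Proposition 3.1].

Fix a line $(x_n)_{n\in\mathbb Z}$ with $x_n\to\omega$ as $n\to-\infty$ and $\deg x_0=q_0+1$. Let $K=G_{x_0}$.

**(L)** *If $(y_n)$ is a line with $y_0\in Gx_0$, then some $g\in G$ satisfies $gx_n=y_n$ for all $n$.*

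Indeed, transitivity on spheres gives $g_m$ with $g_mx_{\pm2m}=y_{\pm2m}$. By properness the $g_m$ have a cluster point.

Choose $a,w\in G$ with $ax_n=x_{n+\kappa}$ and $wx_n=x_{-n}$. Then
$$G=PK=\bigsqcup_{n\ge0}Ka^nK,\qquad \operatorname{vol}(Ka^nK)\asymp q^n.$$
Since $g^{-1}\in KgK$ for all $g$, the group $G$ is unimodular. With $P_0=\ker h$ we have $h(a)=1$, $P=P_0\rtimes\langle a\rangle$, and
$$\gamma\in P_0\ \Longrightarrow\ a^n\gamma a^{-n}\in K\text{ for all large }n.\tag{2.1}$$
We also view $h$ as a function on $Gx_0=Px_0$, by $h(\gamma x_0)=h(\gamma)$.

### 2.2. Smooth representations

A vector or linear functional is *smooth* if an open subgroup fixes it. For a compact subgroup $C$, let $e_C$ denote averaging over $C$. A representation $V$ is *admissible* if $\dim V^U<\infty$ for every compact open $U$. The Hecke algebra $\mathcal H_U$ is the span of the elements $e_Uge_U$. We use three standard facts; see [BZ, §2] and [Ca].

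- Finite-dimensional continuous representations of totally disconnected locally compact groups have open kernel.
- An admissible unitary representation is a direct sum of irreducibles, and its smooth part is the algebraic direct sum of theirs. The smooth part of an admissible irreducible unitary representation is algebraically irreducible and determines that representation.
- Let $V$ and $I$ be smooth, with $V$ irreducible. If $V^U\ne0$ is an $\mathcal H_U$-subquotient of $I^U$, then $V$ is a subquotient of $I$.

For an open subgroup $W\le K$ put
$$W_-=\bigcap_{n\ge0}a^{-n}Wa^n,\qquad W_+=\bigcap_{n\ge0}a^nWa^{-n},\qquad A_W=e_Wae_W.$$
Note that $aW_-a^{-1}\subset W_-\subset P_0$. Call $W$ *good* if $W=W_-W_+$. In that case $e_W=e_{W_-}e_{W_+}=e_{W_+}e_{W_-}$. By [Wil, Lemma 1], every open subgroup of $K$ contains a good subgroup.

**Lemma 2.1.** *Let $W$ be good and let $v$ be a smooth vector.*

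*(a) For all large $n$,*
$$e_Wa^nv=e_{W_-}a^nv,\qquad e_Wa^{n+1}v=A_We_Wa^nv.$$
*If $W$ fixes $v$, this holds for all $n\ge0$, and so $e_Wa^nv=A_W^nv$.*

*(b) The closure $N_W$ of $\bigcup_{m\ge0}a^{-m}W_-a^m$ is a subgroup of finite index in $P_0$, normalised by $a$. If $\gamma\in N_W$, then $e_Wa^n\gamma v=e_Wa^nv$ for all large $n$.*

*Proof.* The compact groups $a^{-n}W_+a^n$ decrease to $W_0=W_+\cap W_-$, which $a$ normalises. So for every open subgroup $O$,
$$a^{-n}W_+a^n\subset W_0O\quad\text{for all large }n.\tag{2.2}$$

(a) Take $O$ to be the stabiliser of $v$. For large $n$, the vector $v$ has the same orbit under $a^{-n}W_+a^n$ as under $W_0$. If $W$ fixes $v$, this is true for all $n\geq 0$. Hence $e_{W_+}a^nv=e_{W_0}a^nv$, which gives the first identity. The second follows because $e_Wae_{W_-}=e_Wa$.

(b) The increasing union $N'=\bigcup_m a^{-m}W_-a^m$ is a subgroup of $P_0$ normalised by $a$. Take any $[K:W]+1$ elements of $P_0$. By (2.1) and the pigeonhole principle, two of them, say $\gamma_1$ and $\gamma_2$, satisfy $a^n\gamma_1^{-1}\gamma_2a^{-n}\in W$ for infinitely many $n$. For these $n$,
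$$\gamma_1^{-1}\gamma_2\in(a^{-n}W_-a^n)(a^{-n}W_+a^n).$$
By (2.2), $\gamma_1^{-1}\gamma_2\in N'O$ for every open subgroup $O$. So $\gamma_1^{-1}\gamma_2\in N_W$, and therefore $[P_0:N_W]\le[K:W]$.

Finally, if $\gamma\in N_W$, then $\gamma v=\gamma'v$ for some $\gamma'\in N'$, and $a^n\gamma'a^{-n}\in W$ for large $n$. ∎

### 2.3. Decay of coefficients

The *rate* of a sequence $(c_n)$ is $\limsup_n|c_n|^{1/n}$.

**Lemma 2.2.** *Let $2\le r<\infty$ and let $\pi$ be a unitary representation.*

*(a) For each open $U\le K$ there is a constant $C_U$ such that, if $\pi$ is weakly contained in a family of $L^r$-representations, then*
$$\|\pi(e_Ua^ne_U)\|\le C_U(n+1)q^{-n/r}\qquad(n\ge0).$$
*In particular, this holds with $r=2$ for tempered $\pi$.*

*(b) Let $D$ be a dense invariant space of smooth vectors. If $\langle a^nv,u\rangle$ has rate at most $q^{-1/r}$ for all $u,v\in D$, then $\pi$ is an $L^{r+}$-representation. If $r=2$, then $\pi$ is tempered.*

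*Proof.* (a) The convolution norm of $\mu_n=e_Ka^ne_K$ on $L^2(G)$ is the norm of the operator $M_n$ on $\ell^2(Gx_0)$ that averages over spheres of radius $\kappa n$.

Consider the vertices of the sphere about $x_0$ whose geodesic from $x_0$ takes exactly $i$ steps towards $\omega$. There are $O(q^{n-i/\kappa})$ of them, and each has $h=n-2i/\kappa$. Summing over $i$ and using $P$-equivariance gives
$$M_nq^{-h/2}\le C(n+1)q^{-n/2}q^{-h/2}.$$
By the Schur test, $\|M_n\|\le C(n+1)q^{-n/2}$. We may assume $C\ge1$.

The nonnegative functions $b=e_Ua^ne_U$ and $b^*$ are bounded by $[K:U]^2\mu_n$. Let $r'$ be the exponent conjugate to $r$. Interpolating between $L^1$ and $L^2$, their convolution norms on $L^{r'}$ are at most $\beta=C[K:U]^2(n+1)q^{-n/r}$.

If $\langle\pi(\cdot)v,v\rangle\in L^r$, Hölder's inequality now gives $\langle\pi(b^*b)^kv,v\rangle=O(\beta^{2k})$. So the spectral measure of $v$ for $\pi(b^*b)$ is supported in $[0,\beta^2]$. By density, $\|\pi(b)\|\le\beta$ for every $L^r$-representation. This bound is preserved by weak containment.

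(b) Smooth vectors have finite $K$-orbits, so the first claim follows by summing over the sets $Ka^nK$. The second is [CHH, Theorem 1]: a representation with a dense subspace whose coefficients lie in $L^{2+\delta}$ for all $\delta>0$ is tempered. ∎

## 3. The non-tempered representations

We consider two kinds of smooth representation $D$, each with a space of *test functionals*.

- If $D$ is admissible, we use all smooth functionals.
- If $D$ is an invariant space of smooth vectors in a unitary representation, we use the functionals $\langle\cdot,u\rangle$ with $u\in D$.

The two conventions agree when both apply. Call $v\in D$ *fast* if $\xi(a^nv)$ has rate at most $q^{-1/2}$ for every test functional $\xi$. Let $D^{\mathrm f}$ be the space of fast vectors.

Test functionals have finite $K$-orbits, so (2.1) shows that $D^{\mathrm f}$ is $P$-invariant. We obtain a representation of $P$,
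$$\mathcal E(D)=D/D^{\mathrm f}.$$
Equivariant maps between admissible representations send fast vectors to fast vectors. On admissible representations, $\mathcal E$ therefore preserves direct sums and surjections. By Lemma 2.2, a unitary representation with smooth part $V$ is tempered if and only if $\mathcal E(V)=0$.

Let $j:I(\sigma,z)\to\sigma_z$ be the $P$-equivariant map $j(F)=F(1)$.

**Lemma 3.1.** *Let $\sigma$ be a finite-dimensional unitary representation of $P$, let $0\le z\le\frac12$, and let $V\ne0$ be a subrepresentation of $I(\sigma,z)$.*

*(a) Let $W$ be good, with $\sigma(W_-)=1$. Then $j(V^W)=j(V)\neq0$, and $jA_W=\sigma_z(a)j$ on $V^W$. The spectral radius of $A_W$ on $V^W$ is $q^{-z}$. Consequently $\xi(a^nv)$ has rate at most $q^{-z}$ for all $v\in V$ and all smooth $\xi$.*

*(b) If $z<\frac12$, then $V^{\mathrm f}=V\cap\ker j$. Thus $\mathcal E(V)\cong j(V)$.*

*Proof.* We first show that
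$$j(F)=0\ \Longrightarrow\ \int_K\|F(ka^n)\|\,dk=O(q^{-(1-z)n}).\tag{3.1}$$
Write $ka^n=\gamma k'$ with $\gamma\in P$ and $k'\in K$. Then $|h(\gamma)|\le n$, so $\|F(ka^n)\|=O(q^{zn})$.

Choose an open $U\le K$ fixing $F$. Then $F$ vanishes on $PU=\{g:g^{-1}\omega\in U\omega\}$. The set $U\omega$ is open, because $\partial T$ is a finite union of compact $U$-orbits. Let $\Omega_i$ be the set of ends on the $x_i$ side of the edge $\{x_{i-1},x_i\}$, and choose $m$ with $\partial T\setminus U\omega\subset\Omega_{-\kappa m}$. Then $F(ka^n)\ne0$ forces $k^{-1}\omega\in\Omega_{\kappa(n-m)}$. By transitivity on spheres, these $k$ form a set of measure $O(q^{-n})$. This proves (3.1).

A smooth functional factors through some $e_U$, which is an $L^1(K)$-contraction of finite rank. It is therefore bounded for the $L^1(K)$-norm. Hence
$$\xi(a^nF)=O(q^{-(1-z)n})\quad\text{for }F\in V\cap\ker j\text{ and smooth }\xi.\tag{3.2}$$

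(a) Lemma 2.1(a) gives
$$j(e_Wa^nv)=\sigma_z(a)^nj(v)\tag{3.3}$$
for large $n$, and for all $n\ge0$ if $v\in V^W$. So $jA_W=\sigma_z(a)j$ on $V^W$. The finite-dimensional space $j(V^W)$ is thus invariant under $\sigma_z(a)^{\pm1}$, and (3.3) shows that it equals $j(V)$. It is nonzero because $V$ is translation invariant.

The eigenvalues of $A_W$ on the quotient $j(V^W)$ have modulus $q^{-z}$. By (3.2), those on $V^W\cap\ker j$ have modulus at most $q^{z-1}\le q^{-z}$. For the last assertion, take $W$ small enough to fix $v$ and $\xi$.

(b) By (3.2), vectors in $\ker j$ are fast. If $j(v)\ne0$, the vector (3.3) has norm $q^{-zn}\|j(v)\|$. The coordinates of $je_W$ are smooth functionals, so $v$ is not fast. ∎

For closed subgroups of $\mathrm{Aut}(T)$, the next lemma is contained in [HM, Theorem A]. We give a short direct proof, which also allows a compact kernel. Its last step is the classical polynomial identity argument of Kaplansky and Godement, also used in [HM].

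**Lemma 3.2.** *Every non-tempered irreducible unitary representation $\pi$ is admissible.*

*Proof.* Let $V$ be its smooth part. Choose $0\ne u\in V$ and a good $W$ fixing the finite set $Ku$ pointwise. Let $Y$ be the space of sequences in $V$ modulo the eventually zero sequences. The shift $t$ is invertible on $Y$.

Define $\phi:V\to Y$ by $\phi(v)=(e_Wa^nv)_n$. By Lemma 2.1(b), the group $Q=N_W\langle a\rangle$ has finite index in $P$, and
$$\phi(\gamma v)=t^{h(\gamma)}\phi(v)\qquad(\gamma\in Q).\tag{3.4}$$
Let $U\le K$ be open. Since $G=PK$, we can write $G=\bigcup_{i=1}^mQg_iU$. Define $\Psi:V^U\to Y^m$ by $\Psi(v)=(\phi(g_iv))_i$.

We claim that $\Psi$ is injective. If $\Psi(v)=0$, then $\phi(kv)=0$ for all $k\in K$ by (3.4). So $\langle k'a^nkv,u\rangle=0$ for large $n$, uniformly in $k,k'\in K$. If $v\ne0$, irreducibility makes $\langle\pi(\cdot)v,u\rangle$ a nonzero compactly supported coefficient. Then $\pi$ embeds in the regular representation [Di, §14.1], a contradiction.

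By (3.4), each $x\in\mathcal H_U$ satisfies $\Psi(xv)=M_x\Psi(v)$ for some matrix $M_x\in M_m(\mathbb C[t,t^{-1}])$ independent of $v$. By the Amitsur–Levitzki theorem, such matrices satisfy the standard polynomial identity of degree $2m$. Hence so does $\pi(\mathcal H_U)$.

The identity is multilinear, so it passes, one variable at a time, to the weak closure of $\pi(\mathcal H_U)$. That closure consists of all bounded operators on the Hilbert space $V^U$. The identity fails in $M_{m+1}(\mathbb C)$, so $\dim V^U\le m$. ∎

**Proposition 3.3.** *The smooth part $V$ of a non-tempered irreducible unitary representation embeds in $I(\sigma,z)$ for a unique $(\sigma,z)\in\Sigma\times[0,\frac12)$. This pair is characterised by $\mathcal E(V)\cong\sigma_z$.*

*Conversely, each such $I(\sigma,z)$ has at most one irreducible subrepresentation. If that subrepresentation is unitarisable, it is non-tempered.*

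*Proof.* Some sequence $\langle a^nv,u\rangle$ has rate greater than $q^{-1/2}$. Choose a good $W$ fixing $u$ and $v$. By Lemmas 2.1 and 3.2, $A_W$ has an eigenvalue $\lambda=\zeta q^{-z}$ on $V^W$, with $|\zeta|=1$ and $0\le z<\frac12$.

Take a functional $\xi\ne0$ on $V^W$ with $\xi A_W=\lambda\xi$. By Lemma 2.1, for each $v\in V$ the number $\lambda^{-n}\xi(e_Wa^nv)$ is independent of $n$ for large $n$. This defines a nonzero functional $\psi$ on $V$ with $\psi(\gamma v)=\lambda^{h(\gamma)}\psi(v)$ for $\gamma\in Q=N_W\langle a\rangle$.

Frobenius reciprocity gives a nonzero $P$-map $V\to(\operatorname{Ind}_Q^P\zeta^h)_z$. The representation $\operatorname{Ind}_Q^P\zeta^h$ is finite-dimensional and unitary. Projecting to a suitable summand gives a nonzero $P$-map $\beta:V\to\sigma_z$ with $\sigma\in\Sigma$. Then $v\mapsto(g\mapsto\beta(gv))$ embeds $V$ in $I(\sigma,z)$.

For any $(\sigma,z)\in\Sigma\times[0,\frac12)$, Lemma 3.1(b) shows that every nonzero subrepresentation $V'$ of $I(\sigma,z)$ has $\mathcal E(V')\cong\sigma_z$. This gives uniqueness of the pair and non-temperedness. Two distinct irreducible subrepresentations $V_1,V_2$ would give $\sigma_z\cong\mathcal E(V_1\oplus V_2)\cong\sigma_z\oplus\sigma_z$, which is impossible. ∎

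Let $Z_\sigma\subset[0,\frac12)$ be the set of $z$ that occur with $\sigma$, and write $J(\sigma,z)$ for the corresponding unitary representation. We have a bijection
$$J:\bigsqcup_{\sigma\in\Sigma}Z_\sigma\longrightarrow\widehat G\setminus\widehat G_r.$$

## 4. Tensor products

The next lemma finds the non-tempered part of a representation that need not be admissible.

**Lemma 4.1.** *Let $D$ be a dense invariant space of smooth vectors in a unitary representation $H$. Suppose that $\mathcal E(D)\cong\sigma_z$, where $\sigma$ is finite-dimensional and unitary and $0\le z<\frac12$. Then $z\in Z_\tau$ for every irreducible $\tau\subset\sigma$, and $H$ is the direct sum of $\bigoplus_\tau[\sigma:\tau]J(\tau,z)$ and a tempered representation.*

*Proof.* Let $\beta:D\to\sigma_z$ be the quotient map. Define $\Phi:D\to I(\sigma,z)$ by $\Phi v(g)=\beta(gv)$. The invariant space $\ker\Phi$ consists of fast vectors, so its closure $H_0$ is tempered by Lemma 2.2(b).

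By Lemma 2.2(a), every vector of $D\cap H_0$ is fast. Since $D\cap H_0$ is $G$-invariant, it equals $\ker\Phi$. The orthogonal projection of $D$ to $H_0^\perp$ is therefore a dense subspace $V\cong\Phi(D)$.

For each compact open $U$, the space $V^U$ is finite-dimensional and dense in $(H_0^\perp)^U$. So $H_0^\perp$ is admissible, with smooth part $V$. Write $V=\bigoplus_iV_i$ with $V_i$ irreducible. Lemma 3.1(b) gives
$$\bigoplus_i\mathcal E(V_i)\cong\mathcal E(\Phi(D))\cong j(\Phi(D))=\sigma_z.$$
The summands with $\mathcal E(V_i)=0$ are tempered. Proposition 3.3 identifies the others. ∎

**Proof of Theorem 1(c).** Let $V\subset I(\sigma,z)$ and $V'\subset I(\sigma',z')$ be the smooth parts, with evaluation maps $j$ and $j'$. Let $D=V\otimes V'$ be the algebraic tensor product. By Lemma 3.1(a), the coefficient sequences of $D$ have rate at most $q^{-z-z'}$. If $z+z'\ge\frac12$, Lemma 2.2(b) gives temperedness.

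Suppose $z+z'<\frac12$. The $P$-map
$$\beta=j\otimes j':D\to(\sigma\otimes\sigma')_{z+z'}$$
is surjective, with kernel $V^{\mathrm f}\otimes V'+V\otimes (V')^{\mathrm f}$. This kernel consists of fast vectors, because unitary coefficients are bounded.

Conversely, let $\beta(v)\ne0$. Choose a good $W$ such that $v\in V^W\otimes (V')^W$ and $\sigma,\sigma'$ are trivial on $W_-$. By (3.3),
$$\|(je_W\otimes j'e_W)(a^nv)\|=q^{-(z+z')n}\|\beta(v)\|.$$
The coordinates of $je_W\otimes j'e_W$ are inner products with vectors of $V^W\otimes (V')^W$. So $v$ is not fast.

Thus $\mathcal E(D)\cong(\sigma\otimes\sigma')_{z+z'}$, and Lemma 4.1 applies. In particular, $z+z'\in Z_\tau$ for every irreducible $\tau\subset\sigma\otimes\sigma'$. ∎

Let $\varepsilon=(-1)^h\in\Sigma$.

**Lemma 4.2.** *Let $\lambda=\pm q^{-z}$ with $0\le z<\frac12$. Suppose that the kernel $\lambda^{\operatorname{dist}(x,y)/\kappa}$ on $Gx_0$ is positive definite. Then $z\in Z_1$ if $\lambda>0$, and $z\in Z_\varepsilon$ if $\lambda<0$.*

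*Proof.* Realise the kernel as $\langle v_x,v_y\rangle$ in a unitary representation with $gv_x=v_{gx}$, in which the span $D$ of the $v_x$ is dense. For $x,y\in Gx_0$ and large $n$,
$$\operatorname{dist}(a^nx,y)=\kappa\,(n+h(x)+m_y),$$
where the integer $m_y$ depends only on $y$, and $m_{x_0}=0$.

So $\beta(v)=\lim_n\lambda^{-n}\langle a^nv,v_{x_0}\rangle$ is a well-defined functional on $D$, with $\beta(v_x)=\lambda^{h(x)}$. Moreover $\langle a^nv,v_y\rangle=\lambda^{n+m_y}\beta(v)$ for large $n$. Hence $D^{\mathrm f}=\ker\beta$, and $\mathcal E(D)$ is the character $\lambda^h$. Apply Lemma 4.1. ∎

The kernel is positive definite for $0<\lambda\le1$. This is Haagerup's kernel; see [BHV, Example C.2.2 and Theorem C.3.2]. So $Z_1=[0,\frac12)$. Tensoring with $J(1,t)$ for $0\le t<\frac12$ now shows that
$$z\in Z_\sigma\ \Longrightarrow\ [z,\tfrac12)\subset Z_\sigma.\tag{4.1}$$

## 5. The Fell topology

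**Lemma 5.1.**

*(a) For each compact open $U$, only finitely many $\sigma\in\Sigma$ satisfy $J(\sigma,z)^U\ne0$ for some $z\in Z_\sigma$.*

*(b) If $Z_\sigma\ne\emptyset$ and $\sigma$ is trivial on $P_0$, then $\sigma\in\{1,\varepsilon\}$.*

*Proof.* We may assume that $U$ is normal in $K$. Fix a good $W\le U$, and let $R$ be the intersection of the $P_0$-conjugates of $N_W$. By Lemma 2.1(b), $R$ is normal in $P$ and has finite index in $P_0$.

Suppose $J(\sigma,z)^U\ne0$. We first show that $\sigma$ is trivial on $R$. Translating by $K$, we find $F\in I(\sigma,z)^U$ with $F(1)\ne0$. The vector $F(1)$ is fixed by $\sigma(W_-)$. The groups $a^{-n}W_-a^n$ increase, and their fixed spaces in $\sigma$ have equal dimensions, so these spaces coincide. Hence $N_W$, and therefore $R$, fixes $F(1)$. Since $R$ is normal and $\sigma$ is irreducible, $\sigma(R)=1$.

Put $b=wa^{-1}w^{-1}$. It acts on the line $(x_n)$ as $a$ does. So $b\in P$, $h(b)=1$ and $b^n\in Ka^n$. As $P_0/R$ is finite, some power $a^{r_0}$ with $r_0\geq1$ is central in $P/R$. For $r=r_0[P_0:R]$ we then have $b^r=a^r$ in $P/R$. By Schur's lemma, $\sigma_z(a^r)=\sigma_z(b^r)$ is a scalar $\mu$.

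We claim that $\mu$ is real. Let $\lambda$ be an eigenvalue of $\sigma_z(a)$, so that $\lambda^r=\mu$. By Lemma 3.1(a), for a small good $W'$ there is a unit vector $v\in J(\sigma,z)^{W'}$ with $A_{W'}v=\lambda v$. For $u=wv$ and $n\ge0$,
$$\langle b^nu,u\rangle=\langle a^{-n}v,v\rangle=\bar\lambda^n.$$
The vector $u'=b^ru-\mu u$ lies in $\ker j$, so it is fast. Since $b^n\in Ka^n$, the sequence
$$\langle b^nu',u\rangle=(\bar\mu-\mu)\bar\lambda^n$$
has rate at most $q^{-1/2}$. But $|\lambda|>q^{-1/2}$, so $\mu=\bar\mu$.

Thus $\sigma(a^r)=\pm1$, and $\sigma$ factors through the finite group $P/R\langle a^{2r}\rangle$. This group does not depend on $\sigma$, which proves (a). For (b), apply the same argument with $R=P_0$ and $r=1$. ∎

**Lemma 5.2.** *Let $z_i\in Z_\tau$, with $z_i\to z\in[0,\frac12]$.*

*(a) If $z<\frac12$, then $z\in Z_\tau$ and $J(\tau,z_i)\to J(\tau,z)$.*

*(b) If $J(\tau,z_i)\to J(\sigma,y)$, then $(\sigma,y)=(\tau,z)$.*

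*Proof.* Choose a good $W$ with $\tau(W_-)=1$. In case (b), also require $\sigma(W_-)=1$. Put $\mathcal A=e_WC^*(G)e_W$. Recall that $\pi\mapsto\pi^W$ is a homeomorphism from the open set $\{\pi\in\widehat G:\pi^W\ne0\}$ onto $\widehat{\mathcal A}$.

Restriction to $K$ identifies all the spaces $I(\tau,t)^W$ with one finite-dimensional space, on which each element of $\mathcal H_W$ acts continuously in $t$. After passing to a subsequence, we may assume the following.

- The subspaces $J(\tau,z_i)^W$ have constant dimension $m\geq 1$ and converge in the Grassmannian to a subspace $Y$.
- In orthonormal bases for their unitary structures, the corresponding $*$-representations $\theta_i:\mathcal A\to M_m(\mathbb C)$ converge pointwise to a $*$-representation $\theta$.

Write $\theta=\bigoplus_k\pi_k^W$ with $\pi_k\in\widehat G$. Since $\|\theta_i(x)\|\to\|\theta(x)\|$ for all $x\in\mathcal A$, the limits of the subsequence in $\widehat{\mathcal A}$ are exactly the $\pi_k^W$. By Lemma 3.1(a), $\theta(A_W)$ has spectral radius $q^{-z}$.

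The space $Y$ is an $\mathcal H_W$-submodule of $I(\tau,z)^W$. It has the same trace function as $\theta$, hence the same composition factors. So each $\pi_k^W$ is a subquotient of $I(\tau,z)^W$.

Suppose $z<\frac12$. By Lemma 2.2(a), at least one $\pi_k$ is non-tempered. The smooth part $V_k$ of any such $\pi_k$ is a quotient of a subrepresentation $V\subset I(\tau,z)$. Then $\mathcal E(V)\cong\tau_z$ surjects onto $\mathcal E(V_k)\ne0$, so $\pi_k=J(\tau,z)$. The argument applies to every subsequence, which proves (a).

In case (b), $J(\sigma,y)$ is one of the $\pi_k$. Comparing spectral radii gives $z\le y<\frac12$, and the preceding paragraph gives $J(\sigma,y)=J(\tau,z)$. ∎

**Proof of Theorem 1(a) and (b).** By (4.1) and Lemma 5.2(a), $Z_\sigma=[\ell(\sigma),\frac12)$ for a unique $\ell(\sigma)\in[0,\frac12]$. We have $\ell(1)=0$. With Proposition 3.3 this proves (a).

The bijection $J$ is continuous by Lemma 5.2(a). As $\widehat G$ is second countable, continuity of its inverse can be checked on sequences. Suppose $J(\sigma_i,z_i)\to J(\sigma,z)$, and choose $U$ with $J(\sigma,z)^U\ne0$. Eventually $J(\sigma_i,z_i)^U\ne0$, so the $\sigma_i$ take finitely many values by Lemma 5.1. Every subsequence therefore has a further subsequence on which $\sigma_i$ is constant and $z_i$ converges. By Lemma 5.2(b), its limit is $(\sigma,z)$. ∎

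## 6. The ideals

We first check that $d$ is a pseudometric. We have $\tau\subset\sigma\otimes\eta$ if and only if $\eta\subset\bar\sigma\otimes\tau$, so the minimum defining $d$ is over a finite nonempty set. Clearly $d(\sigma,\sigma)=0$ and $d(1,\cdot)=\ell$. Complex conjugation gives $\ell(\bar\eta)=\ell(\eta)$, so $d$ is symmetric.

By Theorem 1(c), $\ell(\eta'')\le\ell(\eta)+\ell(\eta')$ whenever $\eta''\subset\eta\otimes\eta'$. If $\tau\subset\sigma\otimes\eta$ and $\tau'\subset\tau\otimes\eta'$, then $\tau'\subset\sigma\otimes\eta''$ for some irreducible $\eta''\subset\eta\otimes\eta'$. This gives the triangle inequality.

**Proof of Theorem 2.** We use the standard correspondence from [KLQ] and [LS, Proposition 2.2]. The weak\*-closed translation-invariant subspaces of $B(G)$ correspond bijectively to the closed sets $S\subset\widehat G$. The subspace attached to $S$ consists of the coefficients of the representations weakly contained in $S$. It is an ideal exactly when $S\neq\emptyset$ and $\pi\otimes\pi'$ is weakly contained in $S$ for all $\pi\in S$ and all unitary $\pi'$.

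It suffices to test irreducible $\pi'$, because tensor products respect weak containment. By Fell's absorption principle, every such $S$ contains $\widehat G_r$, and a tensor product with a tempered factor is tempered.

By Theorem 1(b), the closed sets $S\supset\widehat G_r$ correspond to arbitrary families of relatively closed sets $C_\sigma\subset[\ell(\sigma),\frac12)$. By Theorem 1(c), the ideal condition becomes
$$z\in C_\sigma,\quad z'\ge\ell(\eta),\quad z+z'<\tfrac12,\quad\tau\subset\sigma\otimes\eta\quad\Longrightarrow\quad z+z'\in C_\tau.\tag{6.1}$$
Taking $\eta=1$ shows that $C_\sigma=[f(\sigma),\frac12)$ for a unique $f(\sigma)\in[\ell(\sigma),\frac12]$. For sets of this form, (6.1) says exactly that
$$f(\tau)\le f(\sigma)+\ell(\eta)\quad\text{whenever }\tau\subset\sigma\otimes\eta.$$
Equivalently, $f$ is 1-Lipschitz on $(\Sigma,d)$.

Such an $f$ equals $\frac12$ wherever $\ell=\frac12$, so it is determined by the function it induces on $X_G$. Conversely, take a 1-Lipschitz $f$ on $X_G$ with $\ell\le f\le\frac12$, and extend it by $\frac12$. The extension is 1-Lipschitz, because $\ell(\tau)=\frac12$ implies
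$$f(\sigma)+d(\sigma,\tau)\ge\ell(\sigma)+d(\sigma,\tau)\ge\ell(\tau)=\tfrac12.$$
This proves the bijection, which clearly reverses order.

It remains to identify $B_{L^{p+}}(G)$. The case $p=\infty$ is clear, so let $p<\infty$. If $z\ge1/p$, then $J(\sigma,z)$ is an $L^{p+}$-representation by Lemmas 3.1(a) and 2.2(b). Conversely, suppose that $J(\sigma,z)$ extends to $C^*_{L^{p+}}(G)$. For small good $W$, Lemma 2.2(a) bounds the spectral radius $q^{-z}$ of $A_W$ by $q^{-1/r}$ for every $r>p$. So $z\ge1/p$. ∎

**Proof of Corollary 3.** If $X_G$ is a point, then $f$ is a single number $1/p\in[0,\frac12]$. So (3) implies (1), and (1) clearly implies (2).

Suppose that $X_G$ has distinct points $y_1,y_2$. Choose $\delta>0$ smaller than $d(y_1,y_2)$ and than both numbers $\frac12-\ell(y_i)$. For $t_1,t_2\in[\frac12-\delta,\frac12]$, the function
$$f=\min\{\tfrac12,\ t_1+d(y_1,\cdot),\ t_2+d(y_2,\cdot)\}$$
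is 1-Lipschitz, satisfies $f\ge\ell$, and has $f(y_i)=t_i$. The choices with $t_1+t_2=1-\delta$ give continuum many pairwise incomparable ideals. This proves that (2) implies (3), as well as the last assertion.

For (4), we show that the finite-dimensional irreducible unitary representations of $G$ are exactly the $J(\eta,0)$. A finite-dimensional one has a coefficient sequence of rate $1$, so it has this form by Lemmas 2.2(a) and 3.1(a). Conversely, $J(\eta,0)\otimes\overline{J(\eta,0)}$ contains the trivial representation $J(1,0)$, so $J(\eta,0)$ is finite-dimensional.

The non-tempered part of $J(\eta,0)\otimes J(1,z)$ is $J(\eta,z)$. Thus (4) says that $\ell$ takes only the values $0$ and $\frac12$, which is (3). ∎

## 7. Explicit cases

The next computation belongs to the classical theory of Iwahori–Hecke algebras; compare [Ma]. We include a proof because the preprint version of [HLS] quotes a larger range of positive definite spherical functions for $\kappa=2$ than actually occurs.

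**Proposition 7.1.** *If $\kappa=1$, then $\ell(\varepsilon)=0$. If $\kappa=2$, then $\ell(\varepsilon)=\log q_1/\log(q_0q_1)$.*

*Proof.* If $\kappa=1$, the character $g\mapsto(-1)^{\operatorname{dist}(x_0,gx_0)}$ spans a subrepresentation of $I(\varepsilon,0)$. Now let $\kappa=2$, and put $c=\log q_1/\log q$.

*Lower bound.* Let $W=G_{x_0}\cap G_{x_1}$. Then $W_-$ is the pointwise stabiliser of $\{x_n:n\le1\}$, and $W_+$ is that of $\{x_n:n\ge0\}$. For $g\in W$, apply (L) to the line $(\dots,x_{-1},x_0,x_1,gx_2,gx_3,\dots)$. We obtain $g_-\in W_-$ with $g_-^{-1}g\in W_+$. So $W$ is good.

Put $w_0=w$, $w_1=aw^{-1}$ and $s_i=e_Ww_ie_W$. Both $w_1W_+w_1^{-1}$ and $w_0^{-1}W_-w_0$ lie in $W$, so
$$s_1s_0=e_Ww_1e_{W_+}e_{W_-}w_0e_W=A_W.$$
Transitivity on spheres gives $G_{x_i}=W\sqcup Ww_iW$. Hence $e_{G_{x_i}}=(e_W+q_is_i)/(1+q_i)$. On the $W$-fixed vectors of a unitary representation, $s_i$ is therefore self-adjoint, with spectrum in $\{1,-1/q_i\}$.

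Let $z\in Z_\varepsilon$ and $\lambda=q^{-z}$. By Lemma 3.1(a), there is a nonzero $v\in J(\varepsilon,z)^W$ with $A_Wv=-\lambda v$. That is,
$$s_0v=-\lambda s_1^{-1}v.$$
Suppose $\lambda>1/q_1$. The self-adjoint operator $-\lambda s_1^{-1}$ has spectrum in $\{-\lambda,\lambda q_1\}$. Since $q_0\geq q_1$, both points lie outside the interval $[-1/q_0,1]$, which contains the spectrum of $s_0$. If $m$ is the midpoint of that interval, then
$$\|(-\lambda s_1^{-1}-m)v\|>\|(s_0-m)v\|,$$
a contradiction. So $\lambda\le1/q_1$, and $\ell(\varepsilon)\ge c$.

*Upper bound.* If $q_0=q_1$, then $c=\frac12$ and we are done. Otherwise, by Lemma 4.2, it suffices to find unit vectors $v_x$, for $x\in Gx_0$, with
$$\langle v_x,v_{x'}\rangle=(-1/q_1)^{\operatorname{dist}(x,x')/2}.$$
Start with a unit vector $v_{x_0}$. Treat the vertices $y\notin Gx_0$ one at a time, in order of distance from $x_0$. Let $x$ be the neighbour of $y$ nearest to $x_0$, and let $y_1,\dots,y_{q_1}$ be its other neighbours.

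Put $v_{y_i}=-v_x/q_1+u_i$, where the $u_i$ lie in a new orthogonal summand. Choose them so that $v_x,v_{y_1},\dots,v_{y_{q_1}}$ are the unit vertices of a regular simplex centred at $0$. Their mutual inner products are then $-1/q_1$. For each previously constructed $v_{x'}$, we have $\langle v_{y_i},v_{x'}\rangle=-\langle v_x,v_{x'}\rangle/q_1$ and $\operatorname{dist}(y_i,x')=\operatorname{dist}(x,x')+2$. The required formula follows by induction. ∎

**Proof of Theorem 4(a) and (b).** If $T$ is not regular, Proposition 7.1 gives $0<\ell(\varepsilon)<\frac12$. So $X_G$ is not a point, and Corollary 3 gives the first assertion of (b).

Now let $G\le\mathrm{Aut}(T)$ have Tits' independence property. This means that if $g\in G$ fixes an edge pointwise, then $G$ contains the automorphism that agrees with $g$ on either given side of the edge and is the identity on the other side.

Let $\gamma\in P_0$. For large $m$ it fixes the edge $\{x_{-m-1},x_{-m}\}$. Let $\gamma_m\in P_0$ agree with $\gamma$ on the $x_{-m}$ side and be the identity on the other side. Then $\gamma_m\to\gamma$ as $m\to\infty$. Also, for each $m$, we have $a^n\gamma_ma^{-n}\to1$ as $n\to\infty$. The kernel of any $\sigma\in\Sigma$ is open and normal in $P$, so it contains every $\gamma_m$, and hence $\gamma$.

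By Lemma 5.1(b), only $1$ and $\varepsilon$ can have $\ell<\frac12$. If $T$ is regular, then $\ell(\varepsilon)\in\{0,\frac12\}$, so $X_G$ is a point. Otherwise $X_G$ consists of two points at distance $c$, and Theorem 2 gives the polygon, with $s=f(1)$ and $t=f(\varepsilon)$. ∎

**Proof of Theorem 4(c).** The group $G$ acts faithfully and properly on its Bruhat–Tits tree. It is transitive on the vertices and on the boundary $\mathbb P^1(\mathbb D)$. Here $q$ is the square of the residue cardinality of $L$.

Let $\nu$ be the normalised absolute value of the reduced norm of $\mathbb D$, and take $P$ to be the upper triangular subgroup. On an element with diagonal entries $x,y$, the character $q^{-h}$ equals $\nu(xy^{-1})^2$, which is the modulus character of $P$. In the notation of normalised parabolic induction,
$$I(\rho\boxtimes\rho,z)=\rho\nu^{-\alpha}\times\rho\nu^{\alpha},\qquad\alpha=1-2z.$$

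We use the known unitary dual of $\mathrm{GL}_2(\mathbb D)$ [Ta, BR, Sé]. Its non-tempered members are the unique irreducible subrepresentations of $\rho\nu^{-\alpha}\times\rho\nu^\alpha$, where $\rho$ is an irreducible unitary representation of $\mathbb D^\times$ and $0<\alpha\le b(\rho)/2$. Here $b(\rho)=2$ if $\dim\rho=1$, and $b(\rho)=1$ otherwise. Such a representation descends to $G$ exactly when the central character of $\rho$ has trivial square. For these $\rho$,
$$\ell(\rho\boxtimes\rho)=\begin{cases}0&\text{if }\dim\rho=1,\\ \frac14&\text{if }\dim\rho>1,\end{cases}$$
and $\ell=\frac12$ on the rest of $\Sigma$.

The one-dimensional $\rho$ that occur are the characters $\chi\circ\mathrm{Nrd}$ with $\chi^4=1$, and there are finitely many of these. So each point of $X_G$ represents finitely many elements of $\Sigma$. On the other hand, $\mathbb D^\times/L^\times$ is an infinite compact group, so countably infinitely many $\rho$ occur.

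Hence $X_G=\{[1],y_1,y_2,\dots\}$, with $\ell(y_i)=\frac14$ and $d(y_i,y_k)\ge\frac14$ for $i\ne k$. Put $s=f([1])\in[0,\frac12]$ and $t_i=f(y_i)\in[\frac14,\frac12]$. The only Lipschitz conditions that are not automatic are $t_i\le s+\frac14$. Theorem 2 completes the proof. ∎

## References

- [BHV] B. Bekka, P. de la Harpe, A. Valette, *Kazhdan's Property (T)*, Cambridge University Press, 2008.
- [BM] M. Burger, S. Mozes, Groups acting on trees: from local to global structure, *Publ. Math. IHÉS* 92 (2000).
- [BR] A. I. Badulescu, D. Renard, Sur une conjecture de Tadić, *Glas. Mat.* 39 (2004).
- [BZ] I. N. Bernstein, A. V. Zelevinsky, Representations of the group $GL(n,F)$ where $F$ is a non-Archimedean local field, *Russian Math. Surveys* 31 (1976).
- [Ca] P. Cartier, Representations of $p$-adic groups: a survey, *Proc. Sympos. Pure Math.* 33, part 1 (1979).
- [CHH] M. Cowling, U. Haagerup, R. Howe, Almost $L^2$ matrix coefficients, *J. Reine Angew. Math.* 387 (1988).
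- [Di] J. Dixmier, *C\*-Algebras*, North-Holland, 1977.
- [HLS] D. Heinig, T. de Laat, T. Siebenand, Group $C^*$-algebras of locally compact groups acting on trees, arXiv:2011.11265. Numbering refers to the 2020 preprint.
- [HM] C. Houdayer, B. Morando, The type I conjecture for locally compact groups acting on trees, arXiv:2611.34793.
- [KLQ] S. Kaliszewski, M. Landstad, J. Quigg, Exotic group $C^*$-algebras in noncommutative duality, *New York J. Math.* 19 (2013).
- [Li] S. Liang, On Cowling's $L^p$-integrability conjecture for Kunze–Stein groups, arXiv:2609.17052.
- [LS] T. de Laat, T. Siebenand, Exotic group $C^*$-algebras of simple Lie groups with real rank one, arXiv:1912.02128.
- [Ma] H. Matsumoto, *Analyse harmonique dans les systèmes de Tits bornologiques de type affine*, Lecture Notes in Math. 590, Springer, 1977.
- [Pu] L. Pukánszky, On the Kronecker products of irreducible representations of the $2\times2$ real unimodular group I, *Trans. Amer. Math. Soc.* 100 (1961).
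- [Sé] V. Sécherre, Proof of the Tadić conjecture (U0) on the unitary dual of $GL_m(D)$, *J. Reine Angew. Math.* 626 (2009).
- [Sh] H. Shirnejad, $L^p$-Fourier–Stieltjes algebras of certain locally compact groups, arXiv:2611.39176.
- [Si] T. Siebenand, On the ideal structure of the Fourier–Stieltjes algebra of certain groups, arXiv:2005.01772.
- [SW] E. Samei, M. Wiersma, Exotic $C^*$-algebras of geometric groups, arXiv:1809.07007.
- [Ta] M. Tadić, Induced representations of $GL(n,A)$ for $p$-adic division algebras $A$, *J. Reine Angew. Math.* 405 (1990).
- [Wie] M. Wiersma, $L^p$-Fourier and Fourier–Stieltjes algebras for locally compact groups, *J. Funct. Anal.* 269 (2015).
- [Wil] G. Willis, The structure of totally disconnected, locally compact groups, *Math. Ann.* 300 (1994).
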